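\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Cr}{\operatorname{Cr}}

\begin{document}

\title{Birational classification of group actions on three-dimensional intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the conjugacy problem in the space Cremona group for finite groups that act on smooth intersections of two quadrics in $\PP^5$ and are not conjugate to subgroups of $\operatorname{PGL}_4(\CC)$. Two such actions are birationally equivalent if and only if they are isomorphic, apart from two explicit families, with groups $C_2^2$ and $C_4\times C_2$. No birational rigidity is assumed. We also show that two irrational birational smooth intersections of two quadrics over a field of characteristic zero differ by a twist coming from a rational point of the intermediate Jacobian.

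Bibliography: 16 titles.
\end{abstract}

\section{Introduction}

The first motivation for this work is the birational classification of threefolds with an action of a finite group. Unless stated otherwise, the ground field is $\CC$.

\begin{definition}
Let $X,X'$ be varieties and let $G\subset\Aut(X)$, $G'\subset\Aut(X')$ be finite groups. The pairs $(X,G)$ and $(X',G')$ are \emph{birationally equivalent} (resp.\ \emph{isomorphic}) if there is a birational map (resp.\ an isomorphism) $\varphi\colon X\dashrightarrow X'$ with $\varphi G\varphi^{-1}=G'$.
\end{definition}

For rationally connected threefolds, the equivariant minimal model program splits the classification into two problems. One must list the $G$-Mori fibre spaces, and one must decide which of them are birationally equivalent. We treat the second problem for smooth del Pezzo threefolds of degree 4. Such a threefold can be written as
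\[
X=\Big\{\sum_{i=1}^6x_i^2=\sum_{i=1}^6\lambda_ix_i^2=0\Big\}\subset\PP^5
\]
with distinct $\lambda_i$. We call the points $\lambda_i\in\PP^1$ the \emph{roots} of $X$. The group $\Aut(X)$ is finite and permutes the roots.

\begin{definition}
For $I\subset\{1,\dots,6\}$, the \emph{sign change} $e_I\in\Aut(X)$ multiplies the coordinates $x_i$, $i\in I$, by $-1$. The complement of $I$ gives the same automorphism. We call $e_I$ \emph{even} or \emph{odd} according to the parity of $|I|$.
\end{definition}

The second motivation comes from the Cremona group $\Cr_3(\CC)$. Since $X$ is rational, a pair $(X,G)$ defines a conjugacy class of finite subgroups of $\Cr_3(\CC)$. Two pairs define the same class exactly when they are birationally equivalent. In dimension two such questions are answered by classifying Sarkisov links \cite{DI}. In dimension three this method works best when there are few links. Avilov \cite{Av} used it to prove that one intersection of two quadrics is birationally rigid with respect to $C_2^4\rtimes C_5$. He also showed that a smooth $X$ is equivariantly birational to $\PP^3$, a quadric or a fibration, unless it is one of three special threefolds or lies in a one-parameter family. So for most $X$ rigidity cannot separate the conjugacy classes.

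The rationality criterion of Hassett--Tschinkel \cite{HT1} and Benoist--Wittenberg \cite{BW} provides another tool: torsors under the intermediate Jacobian. Its equivariant form says that $(X,G)$ is birationally equivalent to an action on $\PP^3$ if and only if $X$ contains a $G$-invariant line \cite{HT2,CTT,Sc}. These pairs give only finitely many conjugacy classes. We are interested in the following question: when are two of the remaining pairs birationally equivalent?

We use the following notation for groups:
\begin{itemize}
\item $C_n$ is the cyclic group of order $n$;
\item $D_8$ and $Q_8$ are the dihedral and quaternion groups of order 8;
\item $T\simeq C_2^4$ is the group of even sign changes. Its non-trivial elements are the fifteen involutions $e_{ij}$.
\end{itemize}

The main results are the following.

\begin{theorem}\label{main}
Let $X,X'\subset\PP^5$ be smooth intersections of two quadrics, and let $G\subset\Aut(X)$ and $G'\subset\Aut(X')$. Suppose that $X$ has no $G$-invariant line. Then $(X,G)$ and $(X',G')$ are birationally equivalent if and only if either they are isomorphic, or $X\simeq X'$ and one of the following holds, for a suitable identification of $X$ with $X'$, numbering of the roots and ordering of the two groups:
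\begin{enumerate}
\item $G=\langle e_{12},e_3\rangle$ and $G'=\langle e_{12},e_4\rangle$;
\item $G=\langle e_{12},h\rangle$ and $G'=\langle e_{12},h'\rangle$, where $h$ and $h'$ both induce the permutation $(12)(56)$ of the roots, $h^2=e_3$ and $h'^2=e_{356}$.
\end{enumerate}
In case \textnormal{(1)} the groups are isomorphic to $C_2^2$ and $X$ is arbitrary. In case \textnormal{(2)} they are isomorphic to $C_4\times C_2$ and $X$ varies in a one-parameter family.
\end{theorem}

\begin{corollary}
If $X$ has no $G$-invariant line, then the conjugacy class of $G$ in $\Cr_3(\CC)$ determines $X$ up to isomorphism. Unless $G$ is isomorphic to $C_2^2$ or $C_4\times C_2$, it also determines $G$ up to conjugacy in $\Aut(X)$.
\end{corollary}

The involutions $e_{ij}$ preserve no line. So the corollary applies to $\Aut(X)$ for every $X$, and also to the group $\langle e_{12}\rangle$ of order two.

\begin{theorem}\label{fields}
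Let $X,X'\subset\PP^5_k$ be smooth intersections of two quadrics over a field $k$ of characteristic zero, and let $J$ be the intermediate Jacobian of $X$. Suppose that $X$ and $X'$ are birational but not rational over $k$. Then $X'$ is the twist of $X$ by a class in the image of
\[
J(k)/2J(k)\longrightarrow H^1(k,J[2]),
\]
where $J[2]$ acts on $X$ by even sign changes. In particular, if $k$ is finitely generated, then there are only finitely many such $X'$ up to isomorphism.
\end{theorem}

\begin{remark}
We do not classify the finitely many projectively linear actions that come from invariant lines, and we do not treat singular $X$. In Theorem~\ref{fields} we do not claim that every such twist is birational to $X$.
\end{remark}

The first step, in Section 3, adapts the torsor argument of \cite{HT1,BW}. It recovers the action up to a cocycle with values in $T$. The torsor cannot detect this cocycle, so in Section 4 we control it through the elliptic curves fixed by even sign changes. Section 5 shows that only the two listed families survive, and Section 6 constructs the birational maps for them.

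\section{Intersections of two quadrics and curves of genus 2}

Let $C$ be the curve of families of planes in the quadrics containing $X$. It is the double cover of the pencil branched at the roots, so it has genus 2 and determines $X$. Let $\iota$ be its hyperelliptic involution and put $J=\Pic^0(C)$. Let $F$ be the surface of lines on $X$. We write $\CH^2(X)_d$ for the set of classes of one-cycles of degree $d$.

\begin{theorem}[\cite{Re,Do}; see also \cite{Wa} and {\cite[\S 4]{BW}}]\label{classical}
The natural map $F\to\CH^2(X)_1$ is bijective. Sending a family of planes to the class of the conics that they cut on $X$ induces a bijection $\Pic^1(C)\to\CH^2(X)_2$. The resulting map $J\to\CH^2(X)_0$ is an isomorphism of principally polarized abelian varieties onto the intermediate Jacobian of $X$.
\end{theorem}

These maps are canonical, hence $\Aut(X)$-equivariant. For $G\subset\Aut(X)$, let $[F]\in H^1(G,J)$ be the image of $1$ under the connecting homomorphism of
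\[
0\to J\to\CH^2(X)\to\ZZ\to0.
\]
Then $[F]=0$ if and only if there is a $G$-invariant line. By Theorem~\ref{classical} and the invariance of the square of the hyperplane class,
\begin{equation}\label{torsor}
2[F]=[\Pic^1(C)],\qquad 4[F]=0.
\end{equation}

\begin{lemma}\label{aut}
There is an exact sequence $1\to T\to\Aut(X)\to\Aut(C)\to1$. The preimage of $\iota$ consists of the odd sign changes. The group $T$ acts on $F$ as the group of translations by $J[2]$.
\end{lemma}

\begin{proof}
The automorphisms acting trivially on the pencil are the sign changes, and every automorphism of the pencil preserving the set of roots lifts to $X$ (see \cite[\S\S 2, 4]{Av}). A sign change swaps the two families of planes on a smooth quadric exactly when it is odd. This gives the first two assertions.

The group $T$ acts trivially on $J$ and on $\CH^2(X)_2$. Hence it acts on $F$ by translations of order at most 2. This action is faithful, because a general point of $X$ is an intersection of lines. Finally, $|T|=|J[2]|=16$.
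\end{proof}

We identify $T$ with $J[2]$. For $a\in T$ and $g\in\Aut(X)$ we write $g(a)=gag^{-1}$. This action permutes the indices of the $e_{ij}$ as $g$ permutes the roots.

An involution of the pencil preserving the set of roots fixes either no roots or two roots. We say that it is of the \emph{first} or \emph{second kind}, respectively. One of the first kind lifts to two involutions of $C$ with elliptic quotients, called \emph{bielliptic} involutions. The lifts of one of the second kind have square $\iota$. An element of order 4 acting on the pencil fixes two roots and permutes the other four cyclically.

For either kind of involution, exactly three pairs of roots are invariant. So its fixed subgroup in $T$ has order 4 and coincides with the image of the norm map $a\mapsto a\,g(a)$.

\begin{lemma}\label{invol}
\textnormal{(i)} If $g$ is a bielliptic involution, then $J^g$ is an elliptic curve. In particular, it is connected, and $(1-g)J=J^{\iota g}$.

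\textnormal{(ii)} If $h,h'\in\Aut(X)$ lift the same involution of the second kind and $h^2=h'^2$, then $\langle h\rangle$ and $\langle h'\rangle$ are conjugate by an element of $T$.
\end{lemma}

\begin{proof}
(i) The identity component of $J^g$ is the elliptic curve $(1+g)J$, and the component group is killed by 2. Since $J^g[2]$ has order 4, the component group is trivial. For the last equality, apply this to $\iota g$.

(ii) After inverting $h'$ if necessary, $h$ and $h'$ have the same image in $\Aut(C)$. Then $h'=ah$ with $a\in T$ and $a\,h(a)=1$. Hence $a=b\,h(b)$ for some $b\in T$, and $h'=bhb^{-1}$.
\end{proof}

\begin{lemma}\label{line}
Let $G\subset\Aut(X)$ be a $2$-group containing an odd sign change $\sigma$. If $G\cap T=1$, then $X$ has a $G$-invariant line.
\end{lemma}

\begin{proof}
The group $G$ embeds in $\Aut(C)$, and $\sigma$ maps to the central element $\iota$. By Bolza's classification \cite{Bo}, $G$ is cyclic, is isomorphic to $C_2^2$ or $D_8$, or contains $Q_8$.

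If $G=\langle g\rangle$, then a power of $g$ acts on $J$ as $-1$. So $1-g$ is surjective, and $g$ has a fixed point on $F$.

If $G$ is $C_2^2$ or $D_8$, then it is generated by two bielliptic involutions $g_1,g_2$. Lemma~\ref{invol}(i) gives $H^1(\langle g_i\rangle,J)=0$, so $F^{g_i}$ is a translate of $J^{g_i}$. The elliptic curves $J^{g_1}$ and $J^{g_2}$ are different. Hence their translates meet.

If $G\supset Q_8$, then the image of $Q_8$ consists of the identity and three commuting involutions of the second kind. We may assume that they are $(12)(34)$, $(12)(56)$ and $(34)(56)$. Write $\sigma=e_I$. Each of these permutations preserves the partition into $I$ and its complement. Each also fixes an index, so it preserves $I$. Then $|I|$ is even, a contradiction.
\end{proof}

\section{Facts about intermediate Jacobians}

For a smooth projective rational threefold $Y$, the intermediate Jacobian $J(Y)$ is the subgroup of algebraically trivial classes in $\CH^2(Y)$. We need the following standard statements.

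\begin{theorem}[\cite{CG}; see also \cite{BW}]\label{cg}
\textnormal{(i)} If $\widetilde Y$ is the blow-up of a smooth curve $\Gamma\subset Y$, then there is a canonical decomposition $\CH^2(\widetilde Y)=\CH^2(Y)\oplus\Pic(\Gamma)$. It induces an isomorphism $J(\widetilde Y)=J(Y)\times\Pic^0(\Gamma)$ of principally polarized abelian varieties. Blowing up a point adds a summand $\ZZ$.

\textnormal{(ii)} For a birational morphism $\pi\colon\widetilde Y\to Y$ of smooth projective rational threefolds, $\pi^*$ identifies $J(Y)$ with a principally polarized factor of $J(\widetilde Y)$.

\textnormal{(iii)} The indecomposable factors of a principally polarized abelian variety are uniquely determined as subvarieties. The Jacobian of a connected curve is indecomposable.
\end{theorem}

We also use the Torelli theorem for genus 2: every isomorphism of polarized Jacobians comes from a unique isomorphism of the curves.

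\begin{propos}\label{twist}
Suppose that $X$ has no $G$-invariant line, and let $\varphi$ be a birational equivalence from $(X,G)$ to $(X',G')$. Then $X'$ can be identified with $X$ so that the following hold:
\begin{enumerate}
\item if $\pi,\pi'=\varphi\pi\colon Y\to X$ resolve $\varphi$, then $\pi'^*=\pm\pi^*$ on $H^3(X,\ZZ)$;
\item there is $N\in J$ with $M=2N\in J^G$ such that for all $g\in G$
\[
\varphi g\varphi^{-1}=\delta(g)\,g,\qquad\text{where }\ \delta(g)=N-gN\in T.
\]
\end{enumerate}
\end{propos}

\begin{proof}
Let $G$ act on $X'$ through $\varphi$, and denote the objects attached to $X'$ by $C',J',F'$. Choose an equivariant resolution $\pi\colon Y\to X$, $\pi'\colon Y\to X'$ in which $\pi'$ is a composition of blow-ups with smooth invariant centres. By Theorem~\ref{cg}, the factor $\pi^*J$ is either $\pi'^*J'$ or $\Pic^0(\Gamma)$ for a $G$-invariant component $\Gamma$ of a centre.

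In the second case, pull-back followed by projection gives an equivariant homomorphism $\CH^2(X)\to\Pic(\Gamma)$. On $J$ it is an isomorphism of polarized Jacobians, so it comes from an equivariant isomorphism $C\simeq\Gamma$. If a line maps to a class of degree $d$, then
\[
[F]=d[\Pic^1(C)]=2d[F].
\]
By \eqref{torsor} this forces $[F]=0$, contrary to the assumption.

Thus $\pi^*J=\pi'^*J'$. The equivariant homomorphisms $\varphi_*=\pi'_*\pi^*$ and $\pi_*\pi'^*$ of Chow groups therefore induce mutually inverse polarized isomorphisms between $J$ and $J'$. They give
\[
\varphi_*[F]=b[F'],\qquad \varphi_*^{-1}[F']=b'[F]
\]
for some integers $b,b'$. Since $[F]\neq0$ is killed by 4, the number $b$ is odd. Hence $\varphi_*[F]=\pm[F']$.

Choose the sign so that $\pm\varphi_*$ sends $[F]$ to $[F']$. This map comes from an equivariant isomorphism $C\simeq C'$, which lifts to an isomorphism $X\simeq X'$ by Lemma~\ref{aut}. We use the lift to identify the two threefolds. Then (1) holds on $Y$, and hence on every resolution.

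The two actions of $G$ on $X$ now induce the same action on $C$. So they differ by a cocycle $\delta$ with values in $T$. Its image in $H^1(G,J)$ is $[F']-[F]=0$, and therefore $\delta(g)=N-gN$ for some $N\in J$. Since $2\delta=0$, the point $2N$ is invariant.
\end{proof}

\begin{remark}\label{choice}
Changing the identification by an element of $T$ adds that element to $N$ and preserves (1). So $N$ may be taken to be any half of $M$.
\end{remark}

\begin{corollary}\label{easy}
In the situation of Proposition~\ref{twist}, suppose that $G$ is not a $2$-group, or that it contains no odd sign change. Then there is an isomorphism $X\to X'$ inducing the same map $G\to G'$ as $\varphi$. In particular, the normalizer of $G$ in $\Bir(X)$ is generated by its centralizer and its normalizer in $\Aut(X)$.
\end{corollary}

\begin{proof}
By Remark~\ref{choice} it suffices to show that $J^G=2J^G$.

An element $g$ of odd prime order $p$ acts non-trivially on $C$. Here $p$ is 3 or 5, and $C/\langle g\rangle\simeq\PP^1$. So $1+g+\dots+g^{p-1}=0$ on $J$, and $J^G$ is killed by $p$.

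Now let $G$ be a 2-group whose image in $\Aut(C)$ does not contain $\iota$. This image has no element of order 4, since the square of such an element is $\iota$. It has no subgroup $C_2^2$ either: a bielliptic involution has eigenvalues $1,-1$ on $H^0(K_C)$, so the product of two distinct commuting ones is $\iota$. Thus the image is trivial or generated by a bielliptic involution. In both cases $J^G$ is connected, by Lemma~\ref{invol}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fields}]
The variety $X$ contains no line over $k$, since projection from a line is birational onto $\PP^3$. Theorems~\ref{classical} and~\ref{cg} hold over $\bar k$ compatibly with the Galois action \cite{BW}. Repeat the proof of Proposition~\ref{twist} with a resolution defined over $k$ and with $\operatorname{Gal}(\bar k/k)$ in place of $G$.

We obtain a $k$-isomorphism $C\simeq C'$ under which $[F]=[F']$ in $H^1(k,J)$. Lifting it over $\bar k$ presents $X'$ as the twist of $X$ by a class in the kernel of $H^1(k,J[2])\to H^1(k,J)$. This kernel is $J(k)/2J(k)$. For finitely generated $k$ it is finite by the Mordell--Weil--N\'eron theorem.
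\end{proof}

\section{Fixed curves of even sign changes}

We keep the notation and the identification of Proposition~\ref{twist}. Suppose that $\tau=e_{kl}\in G$, and let $Z$ be its centralizer in $G$. Since $\delta$ is trivial on $G\cap T$, the map $\varphi$ commutes with $\tau$.

The fixed locus of $\tau$ on $X$ is the elliptic quartic
\[
E=X\cap\{x_k=x_l=0\}.
\]
For $j\neq k,l$, the involution $e_j$ has fixed points on $E$, so its linear part is $-1$. Consequently, the elements of $T$ that act on $E$ by translations form the subgroup
\[
\tau^\perp=\{1,\tau\}\cup\{e_{ij}\mid i,j\notin\{k,l\}\}.
\]
The kernel of the action of $\tau^\perp$ on $E$ is $\langle\tau\rangle$.

The map $f$ in the next lemma is obtained by the usual going-down argument \cite[Appendix]{RY}. The additional point is its action on cohomology modulo 2.

\begin{lemma}\label{smith}
There is a morphism $f\colon E\to E$ that acts trivially on $H^1(E,\FF_2)$ and satisfies $f\circ g=\delta(g)g\circ f$ for all $g\in Z$.
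\end{lemma}

\begin{proof}
Choose a $Z$-equivariant resolution $\pi,\pi'=\varphi\pi\colon Y\to X$ in which $\pi$ is a composition of blow-ups with smooth invariant centres, starting with $E$. Let $S\subset Y$ be the proper transform of the first exceptional divisor. It is a component of $Y^\tau$, so $\pi'(S)\subset E$. The general fibre of $\pi|_S$ is a rational curve. Hence $\pi'|_S=f\circ\pi|_S$ for a morphism $f\colon E\to E$, and $f$ has the required equivariance.

For the rest of the proof, cohomology has coefficients in $\FF_2$. Write $H^*_\tau$ for Borel equivariant cohomology, a module over $H^*_\tau(\mathrm{pt})=\FF_2[u]$. We use the Gysin sequence
\begin{equation}\label{gysin}
H^{q-1}_\tau(\,\cdot\,)\xrightarrow{\ u\ }H^q_\tau(\,\cdot\,)\longrightarrow H^q(\,\cdot\,)
\end{equation}
and the localization theorem: restriction to the fixed locus becomes an isomorphism after inverting $u$ (see \cite{AP}). Since $H^*_\tau(E)=H^*(E)[u]$, we can restrict a class to $E$ and take its component in $H^1(E)[u]$. This defines an $\FF_2[u]$-linear map $\chi_E$ on $H^*_\tau(X)$. Define $\chi_S$ on $H^*_\tau(Y)$ in the same way.

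\emph{Step 1: $\chi_E(H^3_\tau(X))=H^1(E)u^2$.}
Linearize $\mathcal O_X(1)$ so that $\tau$ acts trivially over $E$, and let $\eta\in H^2_\tau(X)$ be its first Chern class. The degree of $E$ is even, so $\eta|_E=0$. Thus $\eta$ is killed by a power of $u$.

No class $\xi\in H^4_\tau(X)$ maps to the class of a line in $H^4(X)$. Indeed, equivariant integration would send the $u$-torsion class $\eta\xi$ to $1\in\FF_2[u]$. By \eqref{gysin}, the module $H^*_\tau(X)$ is therefore generated by $1$, $\eta$, $H^3_\tau(X)$ and the class of a fixed point. The map $\chi_E$ vanishes on $1$, on $\eta$ and on the class of a point. By localization it is surjective after inverting $u$, which proves the claim.

\emph{Step 2: $\chi_S(H^2_\tau(Y))=0$.}
We have $H^1(Y)=0$ and $H^2(Y)=\Pic(Y)/2$. The module $\Pic(Y)$ is a permutation module, so every invariant class in $H^2(Y)$ comes from a $\tau$-linearized line bundle. By \eqref{gysin}, the group $H^2_\tau(Y)$ is spanned by $u^2$ and the Chern classes of such bundles. Their restrictions to $S$ lie in $H^2(S)\oplus\FF_2u^2$.

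\emph{Step 3.}
Let $\alpha\in H^3_\tau(X)$. By Proposition~\ref{twist}(1), the class $\pi^*\alpha-\pi'^*\alpha$ maps to zero in $H^3(Y)$. So it lies in $uH^2_\tau(Y)$, and $\chi_S$ kills it by Step 2. Since $H^1(S)=H^1(E)$, this says that $\chi_E(\alpha)=f^*\chi_E(\alpha)$. Step 1 now finishes the proof.
\end{proof}

When $E$ has complex multiplication we need a second invariant. It counts fixed curves against factors of the intermediate Jacobian. The idea of combining these two kinds of data appears in \cite{KTT}; here we also keep track of the torsors.

\begin{lemma}\label{count}
Suppose that $g\in Z$ acts on $E$ as a translation of order $4$. Then $g|_E$ and $\delta(g)g|_E$ are conjugate by an automorphism of $E$.
\end{lemma}

\begin{proof}
Put $B=\langle g,\tau\rangle$. Its action on $E$ is given by a homomorphism $\epsilon\colon B\to\Pic^0(E)$ of order 4. Call a $B$-curve \emph{special} if it is equivariantly isomorphic to $E$ with this action. For a smooth projective rational threefold $Y$ with a faithful action of $B$, define three numbers.
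\begin{itemize}
\item $a(Y)$ is the number of $B$-invariant components of $Y^\tau$ that are special curves.
\item $b(Y)$ is the number of $B$-invariant two-dimensional components of $Y^\tau$ that map equivariantly onto a special curve with general fibre $\PP^1$.
\item $c(Y)$ is the number of $B$-invariant one-dimensional principally polarized factors $P$ of $J(Y)$ with the following two properties. First, $B$ acts trivially on $P$. Second, the image of
\[
\big(\CH^2(Y)/J(Y)\big)^B\to H^1(B,J(Y))\to\operatorname{Hom}(B,P)
\]
corresponds to $\langle\epsilon\rangle$ under some isomorphism $P\simeq\Pic^0(E)$.
\end{itemize}
We claim that $\nu=a+2b-c$ is an equivariant birational invariant. By equivariant weak factorization \cite{AKMW}, it suffices to consider the blow-up of a smooth centre whose components form one orbit. If the centre is finite or disconnected, none of the three numbers changes.

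So let the centre be an irreducible curve $\Gamma$. By Theorem~\ref{cg}(i), the data attached to the old factors do not change. For the new factor, the image in question is generated by $[\Pic^1(\Gamma)]$. The generators of $\langle\epsilon\rangle$ are $\pm\epsilon$. Hence $c$ increases by 1 if $\Gamma$ is special, and is unchanged otherwise.

If $\Gamma\not\subset Y^\tau$, then $\Gamma$ is not special, and the new fixed components are points or rational curves. If $\Gamma$ is a component of $Y^\tau$, then it is replaced by a fixed ruled surface over $\Gamma$. If $\Gamma$ lies on a fixed surface, then one new fixed curve appears, equivariantly isomorphic to $\Gamma$. In each case $a+2b$ changes by the same amount as $c$. This proves the claim.

Since $J$ is indecomposable of dimension 2, we have $b=c=0$ for both actions of $B$ on $X$. For the original action $a=1$. Hence $a=1$ for the action through $\varphi$ as well.
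\end{proof}

\begin{propos}\label{key}
Let $g\in Z$. Then:
\begin{enumerate}
\item $\delta(g)\in\tau^\perp$;
\item if $g$ acts on $E$ as the translation by a point $v$ with $4v=0$, then $\delta(g)$ acts on $E$ as the translation by $0$ or by $2v$.
\end{enumerate}
\end{propos}

\begin{proof}
Let $\lambda\in\operatorname{End}(\Pic^0(E))$ be the linear part of the morphism $f$ of Lemma~\ref{smith}. Then $\lambda=1+2\mu$ for an endomorphism $\mu$, and in particular $\lambda\neq0$. The endomorphism ring is a commutative domain. So the equivariance of $f$ shows that $g$ and $\delta(g)g$ have the same linear part, which is (1).

In case (2), equivariance shows that $\delta(g)$ is the translation by
\[
d=(\lambda-1)v=\mu(2v).
\]
This settles the case $2v=0$. If $v$ has order 4, then Lemma~\ref{count} gives a group automorphism $\alpha$ of $\Pic^0(E)$ with $\alpha v=v+d$. If $\alpha=\pm1$, we are done. Otherwise $\alpha$ has order 4, because it fixes the non-zero 2-torsion point $2v$. Then the endomorphism ring is $\ZZ[\alpha]$, which preserves $\{0,2v\}$. Hence $d=\mu(2v)\in\{0,2v\}$.
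\end{proof}

\section{Actions of 2-groups}

In this section we prove the ``only if'' part of Theorem~\ref{main}. By Corollary~\ref{easy} we may assume that $G$ is a 2-group containing an odd sign change. Odd sign changes act on $J$ as $-1$. Therefore $M\in T$, and
\begin{equation}\label{odd}
\delta(\sigma)=M\quad\text{for every odd sign change }\sigma\in G.
\end{equation}
If $M$ is trivial, the pairs are isomorphic by Remark~\ref{choice}. So we assume that $M$ is non-trivial.

Put $A=G\cap T$; it is non-trivial by Lemma~\ref{line}. Let $D$ be the group of all sign changes in $G$, and let $H=G/D$ be the group induced on the pencil. Note that $G'=G$ whenever $\delta(G)\subset A$. If $h\in G$ lifts an involution of the second kind, then $h^2$ is an odd sign change, and the cocycle relation gives
\begin{equation}\label{norm}
\delta(h)\cdot h(\delta(h))=M.
\end{equation}

We say that $e_I$ \emph{separates} $k$ and $l$ if $I$ contains exactly one of them.

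\begin{lemma}\label{cases}
After renumbering the roots, the element $\tau=e_{12}$ lies in the centre of $G$, and one of the following holds:
\begin{enumerate}
\item[\textnormal{(a)}] $M=\tau$, and $A$ is either $\langle\tau\rangle$ or a group of order $4$ whose involutions correspond to three disjoint pairs;
\item[\textnormal{(b)}] $D=\langle e_{12},e_3\rangle$.
\end{enumerate}
In both cases $\delta(G)\subset\tau^\perp$.
\end{lemma}

\begin{proof}
Suppose that $e_{kl}\in A$ and that some element of $D$ separates $k$ and $l$. Then some odd $\sigma\in D$ does so, since the odd elements generate $D$. It acts on the fixed curve of $e_{kl}$ as a translation of order at most 2. By Proposition~\ref{key}(2) and \eqref{odd}, we get $M=e_{kl}$. So at most one involution in $A$ has this property.

It follows that $A$ cannot contain both $e_{ij}$ and $e_{ik}$ with $j\neq k$, because each separates the pair of the other. Hence $A$ has order 2 or corresponds to three disjoint pairs. In the latter case an odd sign change separates at least one of the three pairs, and we obtain (a).

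Let $A=\langle e_{12}\rangle$. If $D$ separates 1 and 2, we again obtain (a). Otherwise the odd elements of $D$ are $e_j$ and $e_{12j}$ for some $j\geq3$, which is (b).

The element $\tau$ is central in case (a) because $M$ is invariant, and in case (b) because $A$ is normal. The last assertion is Proposition~\ref{key}(1).
\end{proof}

\begin{propos}
In case \textnormal{(a)} the groups $G$ and $G'$ are conjugate in $\Aut(X)$.
\end{propos}

\begin{proof}
The group $H$ preserves $\{1,2\}$. It contains no involution of the form $(12)(34)$: the norm map of this involution sends $\tau^\perp$ into $\langle e_{34}\rangle$, contrary to \eqref{norm}. It contains no element of order 4 either. Indeed, if $g$ were a lift of one, then $g^4$ would be odd, and $M$ would be the product of the four conjugates of $\delta(g)$ under a 4-cycle on $\{3,4,5,6\}$. For an element of $\tau^\perp$ this product is trivial.

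So every non-trivial element of $H$ is either an involution of the first kind swapping 1 and 2, or the unique involution $s_0$ of $\PP^1$ fixing the first two roots.

Suppose that $s_0\notin H$. Then $|H|\leq2$. If $H$ is trivial, then $\delta(G)=\langle\tau\rangle$. Otherwise the image of $G$ in $\Aut(C)$ is $\langle\iota,g\rangle$ with $g$ bielliptic. By Lemma~\ref{invol}(i) and Remark~\ref{choice} we can take $N\in J^g$, and again $\delta(G)=\langle\tau\rangle$. In both cases $G'=G$.

Now suppose that $s_0\in H$. Choose a coordinate $t$ on the pencil and a numbering in which the roots are $0,\infty,a,-a,b,-b$. Then $s_0=(34)(56)$. The maps $t\mapsto\pm ab/t$ also preserve the roots, and they induce
\[
s_1=(12)(35)(46),\qquad s_2=(12)(36)(45).
\]
The group $H$ is $\langle s_0\rangle$ or $\langle s_1,s_2\rangle$.

First let $A=\langle e_{12},e_{35}\rangle$; the case $A=\langle e_{12},e_{36}\rangle$ is symmetric. Let $g_1,g_2\in\Aut(C)$ lift $s_1,s_2$. They generate the full preimage of $\langle s_1,s_2\rangle$, and this group fixes $M$. Choose $N\in J^{g_2}$ and define $\delta$ on this group by the same formula. Then $\delta(g_2)$ is trivial, and
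\[
\delta(g_1)\in T\cap(1-g_1)J=T^{g_1}=A.
\]
The subgroup $A$ is invariant under $g_1$ and $g_2$. Hence $\delta(G)\subset A$ and $G'=G$.

It remains to treat $A\subset\langle e_{12},e_{34}\rangle$. Let $h\in G$ lift $s_0$. By \eqref{norm},
\[
\delta(h)\in\{e_{35},e_{36},e_{45},e_{46}\}.
\]
The square $h^2$ is an odd sign change fixed by $s_0$, so it is one of $e_1,e_2,e_{134},e_{234}$. In the last two cases $h^2$ acts on $E$ as the non-trivial translation $e_{34}$, so $h$ acts as a translation of order 4. Proposition~\ref{key}(2) then gives $\delta(h)\in\langle e_{12},e_{34}\rangle$, a contradiction. We may therefore assume that $h^2=e_1$.

Now $D=\langle A,e_1\rangle$ commutes with $h$, so every lift of $s_0$ in $G$ has square $e_1$. Conjugation by a lift of $s_1$ changes this square to $e_2$. Hence $s_1\notin H$, and
\[
G=\langle A,h\rangle,\qquad G'=\langle A,h'\rangle,\qquad h'=\delta(h)h,\qquad h'^2=Me_1=e_2.
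\]
Any lift $r\in\Aut(X)$ of $s_1$ normalizes $A$, and $rhr^{-1}$ is a lift of $s_0$ with square $e_2$. By Lemma~\ref{invol}(ii), the groups $rGr^{-1}$ and $G'$ are conjugate by an element of $T$.
\end{proof}

\begin{propos}
In case \textnormal{(b)} either $G=G'$, or the two groups are as in case \textnormal{(1)} or \textnormal{(2)} of Theorem~\ref{main}.
\end{propos}

\begin{proof}
If $H$ is trivial, then $G'=\langle e_{12},Me_3\rangle$ with $M\in\tau^\perp$. This group is $\langle e_{12},e_j\rangle$ for some $j\geq3$. So either $G'=G$ or we have case (1).

Let $H$ be non-trivial. Since $D$ is normal, $H$ preserves the sets $\{1,2\}$, $\{3\}$ and $\{4,5,6\}$. Being a 2-group, it fixes an index in the last set, say 4. It fixes two points of $\PP^1$, so it acts freely on the other four roots. Therefore $H=\langle(12)(56)\rangle$.

Thus $G=\langle e_{12},h\rangle$, where $h^2$ is $e_3$ or $e_{123}=e_{456}$. The norm map of $(12)(56)$ sends $\tau^\perp$ onto $\langle e_{56}\rangle$, so \eqref{norm} gives $M=e_{56}$. Then $G'=\langle e_{12},h'\rangle$ with $h'=\delta(h)h$, and $(h^2,h'^2)$ is $(e_3,e_{356})$ or $(e_{456},e_4)$. The first possibility is case (2). The second reduces to it after swapping the indices 3, 4 and the two groups.
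\end{proof}

\section{The two exceptional families}

It remains to construct birational equivalences in cases (1) and (2). Write the pencil as $q_t=\sum\ell_i(t)x_i^2$, where $\ell_i$ vanishes at the $i$-th root.

Split $\{3,4,5,6\}=\{j\}\sqcup I$. Let $p$ be one of the four points of $X$ in the plane with coordinates $x_i$, $i\in I$. For general $x\in X$, exactly one quadric of the pencil contains the line through $p$ and $x$. Conversely, a general line through $p$ on a quadric of the pencil meets $X$ in one further point. So $X$ is birational to the quadric surface over $\CC(t)$ defined by $q_t$ on $p^\perp/p$. This construction is equivariant for the stabilizer of $p$.

The coordinates indexed by $I$ contribute a one-dimensional summand of $p^\perp/p$. Its discriminant is $\prod_{i\in I}\ell_i$ up to squares. For $j=3$ and $j=4$ we obtain the models
\begin{align*}
Y_3&\colon\quad \ell_1x_1^2+\ell_2x_2^2+\ell_3\,y^2+\ell_4\ell_5\ell_6\,z^2=0,\\
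Y_4&\colon\quad \ell_1x_1^2+\ell_2x_2^2+\ell_4\,y^2+\ell_3\ell_5\ell_6\,z^2=0.
\end{align*}
The group $\langle e_{12},e_j\rangle$ acts on $Y_j$ as the group of sign changes of $y$ and $z$.

Put $L=\CC(t,w)$, where $w^2=-\ell_1\ell_2$. Identify $(x_1,x_2)$ with $\xi=\ell_1x_1+wx_2\in L$. Then
\[
\ell_1x_1^2+\ell_2x_2^2=\ell_1^{-1}\operatorname{Nm}(\xi).
\]
So multiplication by $\gamma\in L^*$ multiplies this binary form by $\operatorname{Nm}(\gamma)$.

\begin{propos}\label{first}
In case \textnormal{(1)} of Theorem~\ref{main} the two pairs are birationally equivalent.
\end{propos}

\begin{proof}
By Tsen's theorem there is $\gamma\in L$ with norm $\ell_3\ell_4$. The map
\[
(\xi,y,z)\mapsto(\gamma\xi,\ \ell_3y,\ \ell_4z)
\]
sends $Y_3$ birationally to $Y_4$ and commutes with the sign changes of $y$ and $z$.
\end{proof}

\begin{propos}
In case \textnormal{(2)} of Theorem~\ref{main} the two pairs are birationally equivalent.
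\end{propos}

\begin{proof}
We may assume that $h$ acts on the pencil by $t\mapsto-t$ and that
\[
\ell_1=t-a,\quad \ell_2=t+a,\quad \ell_3=t,\quad \ell_4=1,\quad \ell_5=t-b,\quad \ell_6=t+b.
\]
By Lemma~\ref{invol}(ii) we may take $h'=e_{35}h$. Then $h$ and $h'$ act on $(x_1,x_2)$ by the same linear map. Let $\theta$ be the resulting semilinear map of $L$.

On the curve $E=X\cap\{x_1=x_2=0\}$, the squares of $h$ and $h'$ act as $e_3$ and $e_4$. So the linear parts of $h$ and $h'$ have order 4, and both have fixed points on $E$. These points satisfy $x_3=0$ and $x_4=0$, respectively. Projecting from them gives the model $Y_3$ for $(X,G)$ and the model $Y_4$ for $(X,G')$.

In each model the group consists of the four sign changes of $y,z$ and four transformations of the form
\begin{equation}\label{form}
(t,\xi,y,z)\mapsto(-t,\ \theta(\xi),\ \alpha y,\ \beta z),\qquad\alpha,\beta\in\CC(t)^*.
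\end{equation}
The equation of the model determines $\alpha$ and $\beta$ up to sign. So the group contains every transformation \eqref{form} that preserves the model.

Since $\theta$ is a semilinear similitude of the binary form, it normalizes multiplication by $L$. It induces on $L$ the automorphism $t\mapsto-t$, $w\mapsto\pm w$. Recall that $w^2=a^2-t^2$, and put $c=\sqrt{a^2-b^2}$. Define
\[
\gamma=w+c\quad\text{if }w\mapsto w,\qquad\qquad
\gamma=(bw+ct)/a\quad\text{if }w\mapsto-w.
\]
In both cases $\operatorname{Nm}(\gamma)=t^2-b^2=\ell_5\ell_6$, and multiplication by $\gamma$ commutes with $\theta$ up to sign. The map
\[
(\xi,y,z)\mapsto(\gamma\xi,\ \ell_5\ell_6\,z,\ y)
\]
sends $Y_3$ birationally to $Y_4$. It takes sign changes to sign changes, and projective transformations of the form \eqref{form} to transformations of the same form. Hence it conjugates $G$ to $G'$.
\end{proof}

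This completes the proof of Theorem~\ref{main}.

\begin{remark}
Both families are true exceptions. For general $X$ the group $\Aut(X)\simeq C_2^5$ is abelian, so the pairs in case (1) are not isomorphic.

Case (2) occurs whenever the roots admit the involution $(12)(56)$. Indeed, as $h$ runs over its lifts, $h^2$ runs over a coset of the fixed subgroup in $T$, namely $\{e_3,e_4,e_{356},e_{456}\}$. These pairs are never isomorphic: the only non-trivial square in $G$ fixes a surface, whereas the one in $G'$ has isolated fixed points.
\end{remark}

\begin{remark}
Non-trivial twists do occur in Theorem~\ref{fields}. Take general $\lambda_i$ and $k=\CC(r,s)$. Consider the threefolds $\sum c_ix_i^2=\sum\lambda_ic_ix_i^2=0$ with
\[
(c_i)=(r,r,s,1,1,1)\qquad\text{and}\qquad(c_i)=(r,r,1,s,1,1).
\]
They are obtained by twisting the two actions of Proposition~\ref{first} by the extension $k(\sqrt r,\sqrt s)/k$, so they are birational over $k$. They define different classes in $H^1(k,C_2^5)$, so they are not isomorphic.

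A line over $k$ on either of them would give an equivariant rational map $\mathbb A^2\dashrightarrow F$. Such a map is constant, while $e_{12}$ has no fixed points on $F$. Hence neither threefold contains a line, and both are irrational over $k$ by \cite{BW}.
\end{remark}

It remains open which classes in $J(k)/2J(k)$ give twists birational to $X$ over a general field $k$.

\end{document}
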